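\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\IN}{\operatorname{IN}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flip products, weak maps and flag spaces]{Flip products of matroids, weak maps \\ and flag spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

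\begin{abstract}
We prove that the flip product $M*N$, the intersection number of the Bergman fan of a matroid $M$ with the negative of the Bergman fan of $N$, is monotone under all rank-preserving weak maps. This answers a question of Clarke, Dewar, Gallet, Grasegger, Green Tripp and Smith. The proof identifies $M*N$ with the rank, over any field, of a determinant pairing between flags of flats of $M$ and $N$. Equivalently, $M*N$ is the rank of the map on homology induced by the inclusion of the independence complex of $N^*$ into the complex of non-spanning sets of $M$. In particular, we obtain a topological formula for the number of realisations of a minimally rigid graph in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Weak maps express the idea that one matroid is in more special position than another. Many classical invariants, such as the Whitney numbers and the M\"obius invariant, can only decrease under a rank-preserving weak map (\cite{Lucas}). For an invariant which counts the solutions of a system of equations, one expects the same, since isolated solutions persist under perturbation. This is not a proof, however. A weak map need not come from any degeneration of vector configurations, and most matroids do not come from vectors at all.

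The flip product is an invariant of this kind. For matroids $M$ and $N$ on an $n$-element set with $\rk M+\rk N=n+1$, it is the tropical intersection number
$$M*N=\deg\big(B(M)\cdot(-B(N))\big),$$
where $B(M)$ is the Bergman fan. It was introduced by Clarke, Dewar, Gallet, Grasegger, Green Tripp and Smith (\cite{Flip}), who showed that it counts the points in a generic fibre of the Hadamard product of two linear spaces. Its special cases have a longer history. For uniform $N$ it is the unsigned M\"obius invariant of $M$, by the work of Huh and Katz (\cite{HuhKatz}). The beta invariant is a flip product as well (\cite{AEP}, \cite{Flip}). For the cycle matroid $M$ of a minimally rigid graph, $M*M$ is twice the number of complex realisations of the graph in the plane with generic edge lengths (\cite{Rigidity}; see also \cite{Capco}).

Question 8.1 of \cite{Flip} asks whether the flip product is monotone in the weak order. Section 8 of that paper gives a positive answer in two cases: when $N$ is uniform, and when the base polytope of the smaller matroid is a cell of a regular matroid subdivision of the base polytope of the larger one. The second condition is the tropical version of a degeneration, and not every weak map satisfies it (see \cite{Kashiwabara}). We answer the question in full, and also compare the losses for different $N$. Below, $M'\leqslant M$ means that every basis of $M'$ is a basis of $M$, and $\mu$ is the unsigned M\"obius invariant.

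\begin{introthm}[\ref{th:monotone}]
Let $M'\leqslant M$ and $N'\leqslant N$ be matroids on an $n$-element set with $\rk M+\rk N=n+1$. Then $M'*N\leqslant M*N$. More precisely,
$$0\leqslant M*N'-M'*N'\leqslant M*N-M'*N\leqslant\mu(M)-\mu(M').$$
\end{introthm}

The difficulty is that $B(M')$ is usually not contained in $B(M)$, so there is no evident way to match the intersection points. What is nested is the linear span of the polyvectors of maximal cones, that is, the dual of the top degree of the reduced Orlik--Solomon algebra (\cite{Zharkov}). We show that the flip product can be read off from these spans.

\begin{introthm}[\ref{th:rank}, \ref{th:homology}]
Let $M$ and $N$ be matroids on an $n$-element set, of ranks $r$ and $n+1-r$. Over any field, $M*N$ equals each of the following:
\begin{enumerate}
\item the rank of the matrix with rows indexed by the flags of flats of $M$ and columns by the flags of flats of $N$, whose entry is the determinant of the generators of the two corresponding cones;
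\item the rank of the map $\widetilde H_{r-2}(\IN(N^*))\to\widetilde H_{r-2}(\NS(M))$, where $\IN$ and $\NS$ are the complexes of independent and of non-spanning sets.
\end{enumerate}
\end{introthm}

No representability is assumed in either theorem. The lower bound on the rank comes from an orthogonality relation: the points of a transversal intersection select a diagonal submatrix. For the upper bound we enlarge $B(N)$ to a tropical linear space which has so many intersection points that their flags span the whole row space. We then show that all the new points give zero rows.

Section \ref{sect:prelim} fixes the notation and states the facts about tropical linear spaces that we use. Section \ref{sect:flag} describes the flag space of a matroid, and Section \ref{sect:rank} contains the proof of the rank formula. In Section \ref{sect:weak} we deduce the monotonicity and the homological formula, apply the latter to rigid graphs, and pose Question \ref{question} about general tropical fans.

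\section{Preliminaries}\label{sect:prelim}

\subsection{Matroid theory}
Our terminology follows \cite{Oxley}. All matroids have groundset $E=\{1,\ldots,n\}$ with $n\geqslant1$. The dual of $M$ is denoted by $M^*$. We write $S-i+j$ for $(S\setminus\{i\})\cup\{j\}$. A \textit{non-basis} of a matroid of rank $r$ is a dependent set of size $r$.

\begin{definition}
We write $M'\leqslant M$ if every basis of $M'$ is a basis of $M$. In this case the ranks agree, and the identity of $E$ is called a \textit{rank-preserving weak map} from $M$ to $M'$.
\end{definition}

\begin{definition}
A \textit{flag} of a loopless matroid $M$ of rank $r$ is a chain of flats
$$\varnothing=F_0\subsetneq F_1\subsetneq\ldots\subsetneq F_r=E.$$
The sets $F_k\setminus F_{k-1}$ are its \textit{blocks}, and they form a \textit{flag partition} of $M$. The flag is \textit{decreasing} if $\min F_1>\ldots>\min F_r$. We denote the number of decreasing flags by $\mu(M)$. A matroid with a loop has no flags, and for it $\mu(M)=0$.
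\end{definition}

A \textit{transversal} of a partition is a set with exactly one element in each block. Every transversal of a flag partition is a basis. For a decreasing flag, $\min F_k$ is the minimum of the $k$-th block, and the basis formed by these minima determines the flag. The bases obtained in this way are those without broken circuits, so $\mu(M)$ is the absolute value of the M\"obius invariant (\cite{Bjorner}).

\subsection{Tropical geometry}
For $X\subseteq E$ let $e_X\in\zz^E$ be its characteristic vector. We work in $V=\rr^E/\rr e_E$ with the lattice $\zz^E/\zz e_E$, and use the same letter for a vector and its class. For $v\in\rr^E$ put $v(S)=\sum_{i\in S}v_i$. For a partition $\pi$ of $E$ into $k$ blocks, $V_\pi\subseteq V$ is the $(k-1)$-dimensional subspace of vectors constant on each block.

\begin{definition}[\cite{DressWenzel}, \cite{Speyer}]
A \textit{valuated matroid} of rank $s$ is a function $p\colon\binom Es\to\rr\cup\{-\infty\}$, not identically $-\infty$, such that for all $S,T\in\binom Es$ and $j\in T\setminus S$ there is $k\in S\setminus T$ with
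\begin{equation}\label{eq:exchange}
p(S)+p(T)\leqslant p(S-k+j)+p(T-j+k).
\end{equation}
For $v\in V$, the sets $S$ maximizing $p(S)+v(S)$ are the bases of a matroid $p_v$. The \textit{tropical linear space} of $p$ is
$$L(p)=\{v\in V\colon p_v\text{ is loopless}\}.$$
\end{definition}

\begin{theorem}[\cite{Speyer}; \cite{MS}, Section 4.4]\label{th:tls}
If $L(p)$ is nonempty, it is a rational polyhedral complex of pure dimension $s-1$, balanced with all weights equal to $1$. Its relatively open cells are the loci on which $p_v$ is constant. For $v$ in a maximal open cell, the bases of $p_v$ are the transversals of a partition $\rho$ of $E$ into $s$ blocks, and the affine span of the cell is a translate of $V_\rho$.
\end{theorem}

We call a point $v$ of a maximal open cell \textit{regular}, and we call $\rho$ its \textit{partition}.

\begin{example}\label{ex:tls}
Three kinds of tropical linear spaces will occur.
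\begin{enumerate}
\item Let $p$ be $0$ on the bases of a matroid $M$ of rank $r$ and $-\infty$ elsewhere. Then $L(p)$ is the \textit{Bergman fan} $B(M)$. It is the union of the cones generated by $e_{F_1},\ldots,e_{F_{r-1}}$ over all flags of $M$, and the partitions of its regular points are exactly the flag partitions (\cite{ArdilaKlivans}). Since the cells are cones, a regular point with partition $\pi$ lies in $V_\pi$.
\item The subspace $V_\pi$ is the Bergman fan of the matroid whose bases are the transversals of $\pi$.
\item For a matroid $N$ of rank $s$, the function $q(S)=\rk_N S$ on $\binom Es$ is a valuated matroid (\cite{Speyer}, Section 4). It takes the value $s$ on bases and values between $0$ and $s-1$ on non-bases. So for small $v$ only bases can maximize $q(S)+v(S)$, and $L(q)$ coincides with $B(N)$ in a neighborhood of the origin.
\end{enumerate}
\end{example}

From now on, $r$ and $s$ are positive integers with $r+s=n+1$.

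\begin{lemma}\label{lemma:unimodular}
For partitions $\pi=(A_1,\ldots,A_r)$ and $\rho=(C_1,\ldots,C_s)$ of $E$, put
$$d(\pi,\rho)=\det(e_{A_1},\ldots,e_{A_r},e_{C_1},\ldots,e_{C_{s-1}}).$$
If $V_\pi\cap V_\rho\neq0$, then $d(\pi,\rho)=0$. Otherwise $d(\pi,\rho)=\pm1$, and the lattice points of $V_\pi$ and $V_\rho$ generate the lattice of $V$.
\end{lemma}

\begin{proof}
The columns span $\rr^E$ if and only if $V_\pi+V_\rho=V$. The dimensions of the two subspaces add up to $n-1$, so this is equivalent to $V_\pi\cap V_\rho=0$. Consider the bipartite multigraph on the blocks of $\pi$ and $\rho$ in which each $i\in E$ joins the two blocks containing it. Our matrix is a square submatrix of its incidence matrix, which is totally unimodular. Hence a nonzero determinant is $\pm1$, and then the columns are a basis of $\zz^E$.
\end{proof}

\begin{definition}
Let $L_1$ and $L_2$ be the tropical linear spaces of valuated matroids of ranks $r$ and $s$. A \textit{splitting} of $w\in V$ in $(L_1,L_2)$ is a pair $(u,v)\in L_1\times L_2$ with $u+v=w$.
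\end{definition}

Splittings correspond to the points of $L_1\cap(w-L_2)$. Recall that a generic translate of a balanced complex meets a balanced complex of complementary dimension transversally, and that the number of intersection points counted with multiplicities does not depend on the translate (\cite{MS}, Section 3.6; \cite{AHR}). This number is the degree of the stable intersection. The multiplicity of a point is the product of the two weights and a lattice index, so in our case it is $1$ by Theorem \ref{th:tls} and Lemma \ref{lemma:unimodular}. We obtain the following statement.

\begin{theorem}\label{th:stable}
There is a finite union of affine hyperplanes in $V$ such that, for all $w$ outside it:
\begin{enumerate}
\item in every splitting $(u,v)$ of $w$ in $(L_1,L_2)$ both points are regular, and their partitions $\pi$ and $\rho$ satisfy $V_\pi\cap V_\rho=0$;
\item the number of splittings is finite and does not depend on $w$.
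\end{enumerate}
\end{theorem}

We call such $w$ \textit{generic} for $(L_1,L_2)$.

\begin{definition}[\cite{Flip}]
For matroids $M$ and $N$ of ranks $r$ and $s$, the \textit{flip product} $M*N$ is the degree of the stable intersection of $B(M)$ and $-B(N)$ in $V$. In other words, it is the number of splittings of a generic vector in $(B(M),B(N))$. It is zero if $M$ or $N$ has a loop.
\end{definition}

\section{Flag spaces}\label{sect:flag}

Fix a field $\kk$ and put $V_\kk=\kk^E/\kk e_E$. For $S=\{i_1<\ldots<i_k\}$ write $x_S=e_{i_1}\wedge\ldots\wedge e_{i_k}$. Exterior multiplication by $e_E$ gives a well-defined injective map
$$\Lambda^{r-1}V_\kk\to\Lambda^r\kk^E,\qquad\xi\mapsto\widehat\xi=e_E\wedge\xi.$$
The \textit{support} of $\xi$ is the family of $r$-sets $S$ such that $x_S$ has a nonzero coefficient in $\widehat\xi$.

\begin{definition}\label{def:flagspace}
The \textit{flag space} $\Phi(M)$ of a matroid $M$ of rank $r$ is the subspace of all $\xi\in\Lambda^{r-1}V_\kk$ whose support consists of bases of $M$.
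\end{definition}

With this definition it is immediate that
\begin{equation}\label{eq:nested}
M'\leqslant M\quad\Longrightarrow\quad\Phi(M')\subseteq\Phi(M).
\end{equation}

For a partition $\pi=(A_1,\ldots,A_r)$ put $e_\pi=e_{A_1}\wedge\ldots\wedge e_{A_{r-1}}\in\Lambda^{r-1}V_\kk$. Then $\widehat e_\pi=\pm e_{A_1}\wedge\ldots\wedge e_{A_r}$. So reordering the blocks changes $e_\pi$ at most by a sign, and the support of $e_\pi$ is the set of transversals of $\pi$. If $\pi$ comes from a flag, then $e_\pi=e_{F_1}\wedge\ldots\wedge e_{F_{r-1}}$ is the polyvector of the corresponding cone.

The next lemma explains the name. It is a form of the known duality between flags and the Orlik--Solomon algebra (\cite{SV}, \cite{Zharkov}), together with the no-broken-circuit basis. We include the short proof.

\begin{lemma}\label{lemma:basis}
The space $\Phi(M)$ contains $e_\pi$ for every flag partition $\pi$ of $M$, and the elements coming from decreasing flags form a basis. In particular, $\dim\Phi(M)=\mu(M)$.
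\end{lemma}

\begin{proof}
The first claim holds because transversals of flag partitions are bases.

Let $B$ be in the support of some $\xi\in\Phi(M)$, and let $j\notin B$. The coefficient of $x_{B\cup\{j\}}$ in $e_E\wedge\widehat\xi=0$ is a signed sum of the coefficients of $\widehat\xi$ at the $r$-subsets of $B\cup\{j\}$. Therefore
\begin{equation}\label{eq:neighbor}
B-b+j\text{ is in the support of }\xi\text{ for some }b\in B.
\end{equation}
This is impossible if $j$ is a loop, so $\Phi(M)=0$ when $M$ has a loop.

Let $M$ be loopless and $\xi\neq0$. Choose $B=\{b_1>\ldots>b_r\}$ in the support with the smallest sum of elements, and put $F_k=\cl\{b_1,\ldots,b_k\}$. We claim that $\min F_k=b_k$. Suppose that $j\in F_k$ and $j<b_k$. Then $j\notin B$, since $B$ is independent. Take $b$ as in \eqref{eq:neighbor}. The basis $B-b+j$ cannot contain the dependent set $\{b_1,\ldots,b_k,j\}$, so $b\geqslant b_k>j$. This contradicts the minimality of the sum.

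Thus the $F_k$ form a decreasing flag, and $B$ is the unique transversal of its partition $\pi$ with the smallest sum. Subtracting a suitable multiple of $e_\pi$ removes $B$ from the support of $\xi$, and otherwise changes only the coefficients of sets with larger sums. After finitely many such steps we reach zero, so the decreasing flags span $\Phi(M)$. Different decreasing flags have different transversals of smallest sum, so they are linearly independent.
\end{proof}

\begin{definition}
The \textit{flag pairing} of $\xi\in\Lambda^{r-1}V_\kk$ and $\eta\in\Lambda^{s-1}V_\kk$ is the scalar $\langle\xi,\eta\rangle$ given by
$$e_E\wedge\xi\wedge\eta=\langle\xi,\eta\rangle\,x_E.$$
\end{definition}

This pairing is perfect, because $(r-1)+(s-1)=\dim V_\kk$. It satisfies $\langle e_\pi,e_\rho\rangle=\pm d(\pi,\rho)$. Its restriction to a pair of flag spaces can be degenerate.

\begin{example}\label{ex:flag}
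\leavevmode
\begin{enumerate}
\item If $N$ is uniform, then $\Phi(N)=\Lambda^{s-1}V_\kk$. So the pairing on $\Phi(M)\times\Phi(N)$ has rank $\mu(M)$.
\item Let $M=N=U_{2,3}$. The three flags give the vectors $e_1,e_2,e_3$, and the matrix of their pairings is
$$\begin{pmatrix}0&1&-1\\-1&0&1\\1&-1&0\end{pmatrix}.$$
Its rank is $2$, the number of points in which a tropical line meets a reflected tropical line.
\end{enumerate}
\end{example}

\section{Flip product as a rank}\label{sect:rank}

For $z\in V$, denote by $X(z)\subseteq E$ the set of indices at which $z$ attains its minimum. This set is nonempty, and it equals $E$ only for $z=0$. So $e_{X(z)}\neq0$ in $V$ whenever $z\neq0$. The following lemma is a local form of the tropical convexity of $L(p)$.

\begin{lemma}\label{lemma:argmin}
Let $v\in L(p)$ be a regular point with partition $\rho$, and let $v'\in L(p)$ be arbitrary. Then $X(v'-v)$ is a union of blocks of $\rho$.
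\end{lemma}

\begin{proof}
Choose representatives in $\rr^E$ and put $z=v'-v$. Let $j\in X(z)$, and let $i\neq j$ lie in the same block of $\rho$. We must show that $z_i=z_j$.

Take a basis $S$ of $p_v$ containing $i$ and a basis $T$ of $p_{v'}$ containing $j$. Both exist, since these matroids are loopless. As $S$ is a transversal of $\rho$, we have $j\in T\setminus S$. Take $k$ as in \eqref{eq:exchange}, and put $S'=S-k+j$ and $T'=T-j+k$. By the maximality of $S$ and $T$, the numbers
$$a=p(S)+v(S)-p(S')-v(S'),\qquad b=p(T)+v'(T)-p(T')-v'(T')$$
are nonnegative. On the other hand, \eqref{eq:exchange} gives
$$a+b\leqslant(v_k-v_j)+(v'_j-v'_k)=z_j-z_k\leqslant0.$$
Hence $z_k=z_j$ and $a=0$. The latter means that $S'$ is a basis of $p_v$, that is, a transversal of $\rho$. This forces $k=i$.
\end{proof}

\begin{lemma}[Orthogonality]\label{lemma:orthogonal}
Let $w$ be generic for $(L_1,L_2)$, and let $(u^1,v^1),\ldots,(u^m,v^m)$ be its splittings. Let $\pi_a$ and $\rho_a$ be the partitions of $u^a$ and $v^a$. Then
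$$\langle e_{\pi_a},e_{\rho_b}\rangle=\begin{cases}\pm1,&\text{if }a=b,\\0,&\text{otherwise.}\end{cases}$$
In particular, $e_{\pi_1},\ldots,e_{\pi_m}$ are linearly independent over $\kk$.
\end{lemma}

\begin{proof}
The case $a=b$ follows from Theorem \ref{th:stable} (1) and Lemma \ref{lemma:unimodular}. For $a\neq b$, the equality $u^a+v^a=u^b+v^b$ gives a nonzero vector
$$z=u^b-u^a=v^a-v^b.$$
By Lemma \ref{lemma:argmin} applied at $u^a\in L_1$, the set $X(z)$ is a union of blocks of $\pi_a$. By the same lemma applied at $v^b\in L_2$, it is a union of blocks of $\rho_b$. So $e_{X(z)}$ is a nonzero vector in $V_{\pi_a}\cap V_{\rho_b}$, and $d(\pi_a,\rho_b)=0$.
\end{proof}

\begin{remark}
For linear spaces $U_1,U_2\subseteq\mathbb C^E$, the lemma reflects the following fact. If $x,x'\in U_1$ and $y,y'\in U_2$ have nonzero coordinates and $xy=x'y'$ coordinatewise, then $x^{-1}U_1$ and $(y')^{-1}U_2$ share the vector $x'/x=y/y'$. An orthogonality of the same flavor between distinct solutions is known for the scattering equations (\cite{CHY}). We use neither fact.
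\end{remark}

\begin{theorem}\label{th:rank}
Let $M$ and $N$ be matroids on $E$ of ranks $r$ and $s$ with $r+s=n+1$. Over any field $\kk$, the flip product $M*N$ equals the rank of the flag pairing on $\Phi(M)\times\Phi(N)$. Equivalently, it is the rank over $\kk$ of the matrix $(d(\pi,\rho))$, where $\pi$ and $\rho$ run over the flag partitions of $M$ and $N$.
\end{theorem}

\begin{proof}
The two formulations are equivalent by Lemma \ref{lemma:basis}. If one of the matroids has a loop, both numbers are zero, so assume that $M$ and $N$ are loopless. Lemma \ref{lemma:orthogonal} for $(B(M),B(N))$ provides an invertible diagonal submatrix of size $M*N$. It remains to show that the rank is at most $M*N$.

Put $q(S)=\rk_NS$ for $S\in\binom Es$, and let $L=L(q)$ be the tropical linear space from Example \ref{ex:tls} (3). We will show that the splittings of a generic vector in $(B(M),L)$ give a basis of $\Phi(M)$, and then examine this basis when the vector is small. Passing from a Bergman fan to a tropical linear space is also the method of \cite{Flip}, Section 8. Here we apply it to the matroid $N$ with its rank function as the valuation, which is always possible.

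\smallskip
\textit{Step 1. A generic vector has at least $\mu(M)$ splittings in $(B(M),L)$.}

By Theorem \ref{th:stable} (2), we may choose a generic $w$ with $w_{i+1}-w_i>2s$ for all $i$. Take a decreasing flag of $M$ with blocks $A_1,\ldots,A_r$ and their minima $b_1>\ldots>b_r$. The set $T=E\setminus\{b_1,\ldots,b_r\}$ has $s-1$ elements. Define $u,v\in\rr^E$ by
$$u_i=w_{b_k}+q(T\cup\{b_k\})\quad\text{for }i\in A_k,\qquad v=w-u.$$
Since $0\leqslant q\leqslant s$, the value of $u$ on $A_k$ strictly decreases as $k$ grows. So $u$ lies in the relative interior of the cone of our flag in $B(M)$.

Next, $v_{b_k}=-q(T\cup\{b_k\})\leqslant0$. For $i\in T\cap A_k$ we have $i>b_k$, so $v_i\geqslant w_i-w_{b_k}-s>s$. If $S=T\cup\{b_k\}$, then $q(S)+v(S)=v(T)$. Any other $s$-set $S$ misses some $i\in T$, and then
$$q(S)+v(S)\leqslant s+v(T)-v_i<v(T).$$
Thus the bases of $q_v$ are the sets $T\cup\{b_k\}$. They cover $E$, so $v\in L$ and $(u,v)$ is a splitting. Different flags give different points $u$, which proves the claim.

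\smallskip
\textit{Step 2. Let $w$ be any generic vector for $(B(M),L)$, with splittings $(u^a,v^a)$, and let $\pi_a$ be the partition of $u^a$. Then the elements $e_{\pi_a}$ form a basis of $\Phi(M)$.}

Each $\pi_a$ is a flag partition of $M$, so these elements lie in $\Phi(M)$. They are linearly independent by Lemma \ref{lemma:orthogonal}. By Step 1 and Lemma \ref{lemma:basis}, there are at least $\dim\Phi(M)$ of them.

\smallskip
\textit{Step 3. For a suitable $w$, at most $M*N$ elements of this basis are not orthogonal to $\Phi(N)$.}

Call a flag partition $\pi$ of $M$ \textit{active} if $e_\pi$ is not orthogonal to $\Phi(N)$. In this case $d(\pi,\rho)\neq0$ for some flag partition $\rho$ of $N$, so $V_\pi+B(N)$ has nonempty interior. Therefore some generic vector has a splitting in $(V_\pi,B(N))$, and by Theorem \ref{th:stable} (2) every generic vector has one.

Choose $w^0$ which is generic for $(B(M),B(N))$, for $(B(M),L)$, and for $(V_\pi,B(N))$ for every active $\pi$. For each active $\pi$, fix a splitting
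$$w^0=u^\pi+v^\pi,\qquad u^\pi\in V_\pi,\quad v^\pi\in B(N).$$
Since $L$ and $B(N)$ coincide near the origin, all the points $\lambda v^\pi$ lie in $L$ once $\lambda>0$ is small enough. The line $\rr w^0$ is not contained in any of the hyperplanes excluded for $(B(M),L)$, so we can also require that $w=\lambda w^0$ be generic for this pair.

Let $(u,v)$ be a splitting of $w$ in $(B(M),L)$, with partitions $\pi$ and $\rho$, and suppose that $\pi$ is active. Consider
$$z=\lambda v^\pi-v=u-\lambda u^\pi.$$
The first expression and Lemma \ref{lemma:argmin} show that $X(z)$ is a union of blocks of $\rho$. The second shows that $z\in V_\pi$, so $X(z)$ is also a union of blocks of $\pi$. But $V_\pi\cap V_\rho=0$ by Theorem \ref{th:stable} (1), and hence $z=0$. Thus $v=\lambda v^\pi$ lies in $B(N)$, and $(u/\lambda,v/\lambda)$ is one of the $M*N$ splittings of $w^0$ in $(B(M),B(N))$. This proves the claim.

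\smallskip
By Steps 2 and 3, the rank of the pairing on $\Phi(M)\times\Phi(N)$ is at most $M*N$.
\end{proof}

\section{Weak maps and homology}\label{sect:weak}

\subsection{Monotonicity}
Let $W(N)\subseteq\Lambda^{r-1}V_\kk$ be the orthogonal complement of $\Phi(N)$ with respect to the flag pairing. Theorem \ref{th:rank} then reads
\begin{equation}\label{eq:quotient}
M*N=\dim\frac{\Phi(M)}{\Phi(M)\cap W(N)}.
\end{equation}

\begin{theorem}\label{th:monotone}
Let $M'\leqslant M$ and $N'\leqslant N$ be matroids on $E$ with $\rk M+\rk N=n+1$. Then
$$0\leqslant M*N'-M'*N'\leqslant M*N-M'*N\leqslant\mu(M)-\mu(M').$$
In particular, the flip product is monotone in each argument under rank-preserving weak maps.
\end{theorem}

\begin{proof}
By \eqref{eq:nested}, $\Phi(M')\subseteq\Phi(M)$. By \eqref{eq:quotient} for $M'$, the image of $\Phi(M')$ in $\Phi(M)/(\Phi(M)\cap W(N))$ has dimension $M'*N$. Therefore
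$$M*N-M'*N=\dim\frac{\Phi(M)}{\Phi(M')+(\Phi(M)\cap W(N))}.$$
This number lies between $0$ and $\dim\Phi(M)/\Phi(M')=\mu(M)-\mu(M')$, and the same holds with $N'$ in place of $N$. Finally, $\Phi(N')\subseteq\Phi(N)$ implies $W(N')\supseteq W(N)$, which gives the middle inequality. Monotonicity in the second argument follows from $M*N=N*M$.
\end{proof}

\subsection{Homological formula}
Denote by $\IN(M)$ the simplicial complex of independent sets of $M$, and by $\NS(M)$ the complex of sets which contain no basis of $M$. If $M$ and $N$ have ranks $r$ and $s$, then $N^*$ has rank $r-1$. So its independent sets are too small to span $M$, and $\IN(N^*)\subseteq\NS(M)$.

\begin{lemma}\label{lemma:perp}
The space $W(N)$ is spanned by the classes of $x_Z$, where $Z$ runs over the non-bases of $N^*$.
\end{lemma}

\begin{proof}
For an $(r-1)$-set $Z$, the number $\langle x_Z,\eta\rangle$ is, up to sign, the coefficient of $x_{E\setminus Z}$ in $\widehat\eta$. The set $Z$ is a non-basis of $N^*$ exactly when $E\setminus Z$ is a non-basis of $N$. So, by Definition \ref{def:flagspace}, $\Phi(N)$ is the orthogonal complement of the span of these classes. The claim follows because the pairing is perfect.
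\end{proof}

\begin{theorem}\label{th:homology}
Let $M$ and $N$ be matroids on $E$ of ranks $r$ and $n+1-r$. For any field $\kk$,
$$M*N=\rank\Big(\widetilde H_{r-2}(\IN(N^*);\kk)\to\widetilde H_{r-2}(\NS(M);\kk)\Big),$$
where the map is induced by the inclusion.
\end{theorem}

\begin{proof}
It suffices to compute the rank of the dual map on cohomology. The augmented cochain complex of the full simplex on $E$ is $\Lambda^\bullet\kk^E$ with differential $\xi\mapsto e_E\wedge\xi$, where $\Lambda^k$ sits in degree $k-1$. The cochain complex of a subcomplex is obtained by setting $x_S=0$ for all its non-faces $S$.

The complex $\NS(M)$ contains all sets of size at most $r-1$, and its faces of size $r$ are the non-bases of $M$. So its cocycles of degree $r-2$ are those $\xi\in\Lambda^{r-1}\kk^E$ for which $e_E\wedge\xi$ involves only bases, and its coboundaries form $e_E\wedge\Lambda^{r-2}\kk^E$. Hence
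$$\widetilde H^{r-2}(\NS(M);\kk)=\Phi(M).$$
For $\IN(N^*)$ the degree $r-2$ is the top one. The cohomology is the quotient of $\Lambda^{r-1}\kk^E$ by $e_E\wedge\Lambda^{r-2}\kk^E$ and by the elements $x_Z$ for the non-bases $Z$ of $N^*$. By Lemma \ref{lemma:perp},
$$\widetilde H^{r-2}(\IN(N^*);\kk)=\Lambda^{r-1}V_\kk/W(N).$$
The restriction map sends $\xi\in\Phi(M)$ to its class modulo $W(N)$. Its rank is $M*N$ by \eqref{eq:quotient}.
\end{proof}

Let $G$ be a minimally rigid graph in the plane with $m\geqslant3$ vertices. Denote by $c(G)$ the number of its complex realisations with generic edge lengths, up to congruence. The cycle matroid $M(G)$ has rank $m-1$ on $2m-3$ elements, and $2c(G)=M(G)*M(G)$ by \cite{Rigidity}. Theorem \ref{th:homology} thus gives the following.

\begin{corollary}
Let $I(G)$ be the complex of edge sets whose deletion leaves $G$ connected, and let $D(G)$ be the complex of edge sets of disconnected spanning subgraphs of $G$. Over any field,
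$$2c(G)=\rank\Big(\widetilde H_{m-3}(I(G))\to\widetilde H_{m-3}(D(G))\Big).$$
\end{corollary}

For calculations it is convenient to have a formula in terms of non-bases. Let $\partial_{M,N}$ be the submatrix of the coboundary matrix of the simplex on $E$ whose rows are the non-bases $X$ of $M$ and whose columns are the non-bases $Z$ of $N^*$. Its entry is the coefficient of $x_X$ in $e_E\wedge x_Z$, which is $\pm1$ if $Z\subset X$ and $0$ otherwise.

\begin{corollary}\label{cor:matrix}
Over any field,
$$M*N=\mu(M)+\mu(N)-\binom{n-1}{r-1}+\rank\partial_{M,N}.$$
\end{corollary}

\begin{proof}
Send $\xi\in W(N)$ to the list of coefficients of $\widehat\xi$ at the non-bases of $M$. The kernel of this map is $\Phi(M)\cap W(N)$, and by Lemma \ref{lemma:perp} its image is the column space of $\partial_{M,N}$. Since $\dim W(N)=\binom{n-1}{r-1}-\mu(N)$, the formula follows from \eqref{eq:quotient}.
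\end{proof}

\begin{example}
Let $M=N=M(K_{3,3})$, so that $n=9$, $r=5$ and $\mu(M)=31$. The rows of $\partial_{M,N}$ are the $5$-sets containing a $4$-cycle, and the columns are the $4$-sets containing an edge cut. A cut of size $4$ consists of two disjoint paths with two edges each, and it gives a zero column. Every other column consists of the three edges at a vertex $a$ and one edge at another vertex $a'$ on the same side. The rows containing it are obtained by adding a second edge at $a'$.

So the nonzero part of the matrix splits into $12$ blocks, one for each ordered pair $(a,a')$. Up to signs of rows and columns, each block is the vertex-to-edge coboundary matrix of a triangle and has rank $2$. Corollary \ref{cor:matrix} gives
$$M*M=31+31-70+24=16,$$
which recovers the known value $c(K_{3,3})=8$.
\end{example}

Theorem \ref{th:monotone} says that the cycle $B(M)-B(M')$ has nonnegative intersection with every reflected Bergman fan. Our proof uses the linearity of the second fan through Lemma \ref{lemma:argmin}. The rank formula itself cannot hold for an arbitrary fan, because intersection numbers with $B(M)$ are unbounded while the rank is at most $\mu(M)$. So the following remains open.

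\begin{question}\label{question}
Let $M'\leqslant M$, and let $Z$ be a tropical fan in $V$ of complementary dimension with positive weights. Is it true that $\deg(B(M')\cdot Z)\leqslant\deg(B(M)\cdot Z)$?
\end{question}

\begin{thebibliography}{CDG+25b}

\bibitem[AHR16]{AHR} L.~Allermann, S.~Hampe and J.~Rau, \emph{On rational equivalence in tropical geometry}, Canad. J. Math. 68 (2016), 241--257.

\bibitem[AK06]{ArdilaKlivans} F.~Ardila and C.~Klivans, \emph{The Bergman complex of a matroid and phylogenetic trees}, J. Combin. Theory Ser. B 96 (2006), 38--49.

\bibitem[AEP24]{AEP} F.~Ardila-Mantilla, C.~Eur and R.~Penaguiao, \emph{The tropical critical points of an affine matroid}, SIAM J. Discrete Math. 38 (2024).

\bibitem[Bj\"o92]{Bjorner} A.~Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in: Matroid Applications, Cambridge University Press, 1992, 226--283.

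\bibitem[CGG+18]{Capco} J.~Capco, M.~Gallet, G.~Grasegger, C.~Koutschan, N.~Lubbes and J.~Schicho, \emph{The number of realizations of a Laman graph}, SIAM J. Appl. Algebra Geom. 2 (2018), 94--125.

\bibitem[CHY14]{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, \emph{Scattering equations and Kawai--Lewellen--Tye orthogonality}, Phys. Rev. D 90 (2014), 065001.

\bibitem[CDG+25a]{Flip} O.~Clarke, S.~Dewar, M.~Gallet, G.~Grasegger, D.~Green Tripp and B.~Smith, \emph{Counting fibres of the Hadamard product using Bergman fans}, arXiv:2511.22646.

\bibitem[CDG+25b]{Rigidity} O.~Clarke, S.~Dewar, D.~Green Tripp, J.~Maxwell, A.~Nixon, Y.~Ren and B.~Smith, \emph{A tropical approach to rigidity: counting realisations of frameworks}, arXiv preprint, 2025.

\bibitem[DW92]{DressWenzel} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. 93 (1992), 214--250.

\bibitem[Kas12]{Kashiwabara} K.~Kashiwabara, \emph{The weak-map order and polytopal decompositions of matroid base polytopes}, arXiv preprint, 2012.

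\bibitem[HK12]{HuhKatz} J.~Huh and E.~Katz, \emph{Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. 354 (2012), 1103--1116.

\bibitem[Luc75]{Lucas} D.~Lucas, \emph{Weak maps of combinatorial geometries}, Trans. Amer. Math. Soc. 206 (1975), 247--279.

\bibitem[MS15]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Graduate Studies in Mathematics 161, American Mathematical Society, 2015.

\bibitem[Oxl11]{Oxley} J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem[SV91]{SV} V.~Schechtman and A.~Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991), 139--194.

\bibitem[Spe08]{Speyer} D.~Speyer, \emph{Tropical linear spaces}, SIAM J. Discrete Math. 22 (2008), 1527--1558.

\bibitem[Zha13]{Zharkov} I.~Zharkov, \emph{The Orlik--Solomon algebra and the Bergman fan of a matroid}, J. G\"okova Geom. Topol. 7 (2013), 25--31.

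\end{thebibliography}

\end{document}
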